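\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Set Gradings on Composition Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gradings on symmetric composition algebras are classified over any field, with no assumption that they come from a group. Complete invariants are given, both for equivalence and for isomorphism. The proof rests on a description of all the gradings of an arbitrary finite dimensional composition algebra, which also yields the classification for Cayley algebras.
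\end{abstract}

\maketitle

\section{Introduction}

The group gradings on Cayley algebras over an arbitrary field were found by Elduque in \cite{E98}. He treated the symmetric composition algebras in \cite[Theorem 4.5]{E09}, which gives a list, depending on parameters, that contains every group grading up to equivalence. Aranda-Orna \cite{AO} extended both results to superalgebras. The question of when two gradings in these lists coincide was answered for Cayley algebras by Elduque and Kochetov \cite{EK13,EK18}, and for the $\bZ_3^2$-gradings of Okubo algebras by Elduque \cite{E22}.

All these classifications assume that the components are indexed by a group. The notion of grading due to Patera and Zassenhaus \cite{PZ}, which is the one introduced in \cite{E09}, is wider. There are gradings that come from no group on the split Cayley algebra \cite[Remark 2.8]{E09} and even on simple Lie algebras \cite{E21}.

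\smallskip

Our purpose is to remove the group hypothesis from \cite[Theorem 4.5]{E09} and to make the resulting list irredundant. This is achieved in Theorem \ref{th:main}, over every field. For instance, the Okubo algebra over an algebraically closed field of characteristic $\ne 2,3$ has exactly fifteen nontrivial gradings up to equivalence, and six of them are not group gradings. All the gradings obey a single rule,
\[
S_g*S_h\subseteq S_{\theta(g)+\theta^2(h)},
\]
where $\theta$ is an automorphism of an abelian group with $\theta^3=1$.

The main step does not need the algebra to be symmetric. Every grading of an eight dimensional composition algebra turns out to be an isotope of a group grading of a Cayley algebra, or of one of three gradings of the split Cayley algebra (Theorem \ref{th:structure}). These three are the only gradings of Cayley algebras that are not group gradings.

\medskip

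We fix some terminology. A \emph{grading} (or \emph{set grading}) of an algebra $A$ over a field $k$ is a set $\Gamma$ of nonzero subspaces, the \emph{components}, such that $A=\oplus_{X\in\Gamma}X$ and the product of any two components is contained in a component. The elements of the components are \emph{homogeneous}. We call $\Gamma$ a \emph{group grading} (a \emph{semigroup grading}) if its components can be labelled by distinct elements of a group (a semigroup) in such a way that $A_gA_h\subseteq A_{gh}$. These properties are not affected by extension of scalars. The \emph{universal group} is the abelian group generated by $\Gamma$ with relations $X+Y=Z$ for $0\ne XY\subseteq Z$. An \emph{equivalence} is an isomorphism of algebras taking components onto components. A grading is \emph{fine} if no other set grading refines it.

We will often use that a linear bijection of a finite dimensional $A$ which maps each component into a component must permute the components.

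\medskip

Section \ref{se:compo} collects the known facts on composition algebras, and Section \ref{se:general} proves the structure theorem. Section \ref{se:sym} constructs the gradings on symmetric composition algebras. Section \ref{se:class} shows that there are no others and determines the equivalences between them. Some consequences are drawn in Section \ref{se:cons}.

\section{Composition algebras}\label{se:compo}

Our references here are \cite[Chapter VIII]{KMRT} and \cite[\S 2]{E09}. A \emph{composition algebra} is a nonzero finite dimensional algebra $A$ with a quadratic form $n$ such that $n(xy)=n(x)n(y)$ and the polar form $n(x,y)$ is nondegenerate. Let $L_x,R_x$ be the multiplication operators, and let $L_x^*$ be the adjoint of $L_x$. Then
\begin{equation}\label{eq:clifford}
L_x^*L_x=L_xL_x^*=n(x),\qquad L_x^*L_y+L_y^*L_x=L_xL_y^*+L_yL_x^*=n(x,y).
\end{equation}
If $x\neq0$ is isotropic, the rank of $L_x$ is $\frac12\dim A$. For isotropic $x,y$ with $n(x,y)\ne0$ we have
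\begin{equation}\label{eq:split}
A=xA\oplus yA=\ker L_x\oplus\ker L_y=\ker R_x\oplus\ker R_y.
\end{equation}

The unital composition algebras are the \emph{Hurwitz algebras}. They satisfy $x^2-t(x)x+n(x)1=0$, with $t(x)=n(x,1)$, and have the conjugation $\bar x=t(x)1-x$. They are determined by their norms, and are simple in dimensions $4$ and $8$.

If $n(x)\ne 0$, then $p=x^2/n(x)$ has norm $1$. For any $p$ of norm $1$, Kaplansky's formula \cite{Kap}
\begin{equation}\label{eq:kap}
a\circ b=R_p^{-1}(a)L_p^{-1}(b)
\end{equation}
defines a Hurwitz algebra $(A,\circ,n)$ with unity $p^2$.

\smallskip

The split Cayley algebra $C(k)$ has a \emph{canonical basis} $e_1,e_2,u_i,v_i$ ($i\in\bZ_3$), made of the hyperbolic pairs $(e_1,e_2)$ and $(u_i,v_i)$. Its nonzero products are
\begin{gather*}
e_j^2=e_j,\quad e_1u_i=u_ie_2=u_i,\quad e_2v_i=v_ie_1=v_i,\quad u_iv_i=-e_1,\quad v_iu_i=-e_2,\\
u_iu_{i+1}=-u_{i+1}u_i=v_{i+2},\qquad v_iv_{i+1}=-v_{i+1}v_i=u_{i+2}.
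\end{gather*}
With angle brackets for linear spans, put
\begin{gather*}
K_0=\spn{e_1,e_2},\quad U=\spn{u_1,u_2,u_3},\quad V=\spn{v_1,v_2,v_3},\\
U'=\spn{u_1,u_2},\quad V'=\spn{v_1,v_2},\quad Q(k)=\spn{e_1,e_2,u_3,v_3}\cong\Mat_2(k).
\end{gather*}
Any idempotent $e_1\ne0,1$, together with any basis of its Peirce space $U$, is part of a canonical basis once $u_3$ is rescaled. The group $\SL(U)$ acts by automorphisms fixing $e_1$ and $e_2$. The map $\epsilon\colon e_1\leftrightarrow e_2$, $u_i\leftrightarrow v_i$ is an automorphism too. So $D=S_3\times\{1,\epsilon\}$ permutes the eight lines spanned by the basis, and each of these permutations is induced by an automorphism.

Consider the following gradings, shown with their universal groups. The first is a grading of $Q(k)$ and the others are gradings of $C(k)$.
\[
\begin{aligned}
\Gamma_0&=\{K_0,ku_3,kv_3\}&&\bZ\\
\Gamma_1&=\{K_0,U,V\}&&\bZ_3\\
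\Gamma_2&=\{K_0,U',V',ku_3,kv_3\}&&\bZ\\
\Gamma_3&=\{K_0,ku_1,ku_2,ku_3,kv_1,kv_2,kv_3\}\quad&&\bZ^2\\
\Gamma_4&=\{K_0,\spn{u_3,v_3},U',V'\}&&\bZ_4\\
\Gamma_5&=\{K_0,\spn{u_3,v_3},ku_1,ku_2,kv_1,kv_2\}&&\bZ\times\bZ_2\\
\Gamma_6&=\{Q(k),\spn{u_1,v_2},\spn{u_2,v_1}\}&&\bZ
\end{aligned}
\]
Besides, let $C=CD(B,\gamma_1,\dots,\gamma_r)$, $r\geq 1$, be a Hurwitz algebra obtained from a Hurwitz algebra $B$ by adjoining Cayley--Dickson generators $z_i$ with $z_i^2=\gamma_i$. It has a \emph{doubling grading} with universal group $\bZ_2^r$, in which $C_0=B$ and the degrees of the $z_i$ form the standard basis.

\begin{theorem}[{\cite{E98}, \cite[Theorem 2.9, Corollary 2.11]{E09}}]\label{th:hurwitz}
A nontrivial group grading of a Hurwitz algebra is equivalent to a doubling grading or to one of $\Gamma_0,\dots,\Gamma_6$.
\end{theorem}

For $0\le i\le3$, let $\Pi_i$ be obtained from $\Gamma_i$ by replacing $K_0$ with the two lines $ke_1$ and $ke_2$. These are gradings, which we call the \emph{Peirce gradings}. They are not group gradings, as two components contain nonzero idempotents. The example in \cite[Remark 2.8]{E09} is $\Pi_3$. By inspection, group gradings and Peirce gradings have these properties:
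\begin{itemize}
\item[(P1)] Each component $X$ is orthogonal to all the components but one, its \emph{dual}. It is self-dual if and only if $n(X)\ne0$. In a group grading the number of self-dual components is a power of $2$.
\item[(P2)] If $X_1Y$ and $X_2Y$ are nonzero and lie in the same component, then $X_1=X_2$. The same holds for $YX_1$ and $YX_2$.
\end{itemize}

\section{Set gradings on arbitrary composition algebras}\label{se:general}

A grading of a composition algebra will be called \emph{regular} if some homogeneous element has nonzero norm, and \emph{singular} otherwise. Both properties survive extension of scalars.

\begin{proposition}\label{pr:regular}
Any regular grading $\Gamma$ of a Hurwitz algebra $C$ of dimension $\ge4$ is a group grading.
\end{proposition}

\begin{proof}
We may assume $k$ algebraically closed. If $x$ is homogeneous and $n(x)\ne0$, then $L_x$ permutes the components, so $1=L_x^{-1}(x)$ lies in a component $E$. Thus $EX=X=XE$ for all $X\in\Gamma$. The isotropic homogeneous elements span an ideal, which is $0$ or $C$.

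Suppose it is $0$. Then the components are nonisotropic lines. For a component $kx\ne k1$, the element $x^2=t(x)x-n(x)1$ is homogeneous, so $t(x)=0$ and $x^2\in k1$. If $ky$ is a third component, then $xy\notin k1$, because $L_x$ permutes the components. Hence $n(x,y)=-t(xy)=0$. The components are therefore orthogonal, and $C$ is obtained from $k1$ by doubling with homogeneous generators. So $\Gamma$ is a doubling grading.

Suppose the ideal is $C$. Then $E$ is spanned by isotropic elements and $n(E)\ne0$, so there are isotropic $a,b\in E$ with $n(a,b)=1$. The element $e_1=a\bar b\in E$ has norm $0$ and trace $1$, so it is an idempotent. Its Peirce projections preserve every component. Choosing a homogeneous basis of $U$, we see that $\Gamma$ is a coarsening of $\Gamma_3$, or of $\Gamma_0$ if $\dim C=4$. Write $a\sim b$ if $a$ and $b$ lie in the same component, and let $\dim C=8$.

If $E\ne K_0$, we may use $D$ to assume $u_3\in E$. Then
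\[
v_3\sim u_3v_3\sim1,\qquad u_1\sim u_3u_1=v_2,\qquad u_2\sim u_2u_3=v_1,
\]
so $\Gamma$ is a coarsening of $\Gamma_6$. If $u_1$ or $u_2$ lies in $E$ too, the same computation gives $E=C$. Otherwise $\Gamma$ is $\Gamma_6$ or the $\bZ_2$-grading $\{Q(k),Q(k)^\perp\}$.

Now let $E=K_0$ and $\{i,j,l\}=\{1,2,3\}$. We have $u_i\not\sim v_j$, since otherwise $1\sim u_iv_i\sim v_jv_i=\pm u_l$. Multiplication by $u_l$ or $v_l$ shows that $u_i\sim u_j$ if and only if $v_i\sim v_j$. Also, $u_i\sim v_i$ and $u_j\sim v_j$ imply $u_l\sim v_l$. Up to renumbering, this leaves $\Gamma_1$ if the three $u_i$ are related, $\Gamma_2$ or $\Gamma_4$ if exactly two are, and $\Gamma_3$, $\Gamma_5$ or a doubling grading by $\bZ_2^2$ if no two are.

If $\dim C=4$, then $u_3\sim1$ if and only if $v_3\sim1$, as above. So $\Gamma$ is trivial, a $\bZ_2$-grading, or $\Gamma_0$.
\end{proof}

For a singular grading it is not clear at the outset that the components bear any relation to the polar form. We get this relation by comparing dimensions through triality. The triples of isometries used below are the usual ones (cf.\ \cite[\S 35]{KMRT}).

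\begin{lemma}\label{le:key}
Let $\Gamma$ be a singular grading of an eight dimensional composition algebra $A$. Then:
\begin{enumerate}
\item Each component is orthogonal to all the components but one.
\item If $kx$ is a component, then $\ker L_x$ and $\ker R_x$ are sums of components.
\item There is a one dimensional component.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k$ algebraically closed. All algebraic groups will be taken reduced. Let $H$ be the group of isometries that preserve each component, and let
\[
\mathcal T=\{(f_1,f_2,f_3)\in O(n)^3: f_3(ab)=f_1(a)f_2(b)\ \text{for all } a,b\in A\},
\]
with projections $\pi_1,\pi_2,\pi_3$. The kernel of $\pi_3$ is finite. Indeed, by \eqref{eq:kap} it suffices to see this for a Cayley algebra. There $f_3=1$ forces $f_1=R_c$ and $f_2=L_c^{-1}$ for an element $c$ of norm $1$ with $(ac)b=a(cb)$ for all $a,b$. Thus $c=\pm1$.

Say that components $X,Y$ are \emph{linked} if $n(X,Y)\ne0$. This implies $X\ne Y$. Put
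\[
d=\sum\dim X\dim Y,
\]
where the sum runs over the unordered linked pairs. Let $\Omega$ be the space of alternating forms on $A$ that vanish on $X\times Y$ whenever $X,Y$ are not linked. Its dimension is $d$. The map $h\mapsto n(h(\cdot),\cdot)$ embeds the Lie algebra of $H$ in $\Omega$, so $\dim H\le d$.

Take homogeneous $x,y$ with $n(x,y)=1$, and $\lambda\in k^\times$. The elements $p=x+y$ and $q=\lambda x+\lambda^{-1}y$ have norm $1$. With $s_p(a)=n(p,a)p-a$, equation \eqref{eq:clifford} gives $L_p^*L_aL_p^*=L^*_{s_p(a)}$ and $L_qL_a^*L_q=L_{s_q(a)}$. Hence
\[
(f_1,f_2,f_3)=(s_qs_p,\ L_q^*L_p,\ L_qL_p^*)\in\mathcal T.
\]
Here $f_1(x)=\lambda^2x$, $f_1(y)=\lambda^{-2}y$, and $f_1$ fixes $\spn{x,y}^\perp$ pointwise. The map $f_3=\lambda L_xL_y^*+\lambda^{-1}L_yL_x^*$ acts as $\lambda$ on $xA$ and as $\lambda^{-1}$ on $yA$. These two complementary subspaces are spanned by homogeneous elements, so $f_3\in H$.

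Let $M$ be the closed connected subgroup generated by all these triples. Then $\pi_3(M)\subseteq H$. The closed group $\pi_1(M)$ contains, for each pair $x,y$, the one dimensional torus formed by the maps $f_1$. So its Lie algebra contains $\sigma_{x,y}=n(x,\cdot)y-n(y,\cdot)x$, in characteristic $2$ as well. If $X,Y$ are linked, the tensors $x\otimes y$ with $n(x,y)=1$ span $X\otimes Y$ by density. As $x\wedge y\mapsto\sigma_{x,y}$ is injective, we obtain
\begin{equation}\label{eq:chain}
d\le\dim\pi_1(M)\le\dim M=\dim\pi_3(M)\le\dim H\le d.
\end{equation}

Equality holds throughout. In particular, each form in $\Omega$ is $n(h(\cdot),\cdot)$ for some $h$ that preserves all the components. Fix a component $Y$ and a nonzero linear form $\phi$ vanishing on the other components. Let $X$ be linked to $Y$, let $\psi$ be such a linear form for $X$, and take $x\in X$ with $\psi(x)=1$. Then $\psi\wedge\phi\in\Omega$, and the corresponding $h$ satisfies $n(h(x),\cdot)=\phi$. So the vector that represents $\phi$ lies in $X$. Hence $X$ is unique, which proves (1).

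Consequently $H$ is the product of the groups $\GL(X)$, one for each pair of dual components. It is connected, and the components are pairwise nonisomorphic irreducible $H$-modules. Thus the $H$-invariant subspaces are the sums of components. By (1), the maps $f_1$ above lie in $H$. So \eqref{eq:chain} gives $\pi_1(M)=\pi_3(M)=H$, and $M$ is the identity component of $\pi_3^{-1}(H)$. The same reasoning for the opposite algebra gives $\pi_2(M)=H$.

If $kx$ is a component, the relation $f_3L_x=L_{f_1(x)}f_2$ shows that $\ker L_x$ is invariant under $\pi_2(M)$. Likewise $\ker R_x$ is invariant under $\pi_1(M)$. This proves (2).

Finally, choose one component from each dual pair and let $N$ be their sum. It is an $H$-invariant maximal totally isotropic subspace. By \eqref{eq:clifford}, the map $a\mapsto\left(\begin{smallmatrix}0&L_a^*\\ L_a&0\end{smallmatrix}\right)$ makes $A\oplus A$ a module for the Clifford algebra of $n$, which is $\Mat_{16}(k)$. It is therefore the spin module, in which the vectors killed by $N$ form a line. That line is
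\[
\{b\in A:Nb=0\}\oplus(NA)^\perp.
\]
The first summand is invariant under $\pi_2(M)$ and the second under $\pi_3(M)$. So $A$ contains an $H$-invariant line, and (3) follows.
\end{proof}

\begin{theorem}\label{th:structure}
Let $\Gamma$ be a grading of a composition algebra $A$ over any field. Assume that $\dim A=8$, or that $\dim A=4$ and $\Gamma$ is regular. Then
\[
ab=f(a)\circ g(b),
\]
where $(A,\circ,n)$ is a Hurwitz algebra, $f$ and $g$ are isometries that permute the components, and $\Gamma$ is a grading of $(A,\circ)$. As such, it is a group grading if it is regular, and is equivalent to $\Pi_1$, $\Pi_2$ or $\Pi_3$ if it is singular. Conversely, any such data define a graded composition algebra.

If $A$ is unital, we may take $f=g=1$. In particular, up to equivalence, $\Pi_1$, $\Pi_2$, $\Pi_3$ are the only gradings of Cayley algebras that are not group gradings.
\end{theorem}

\begin{proof}
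The converse is clear. If $\Gamma$ is regular, use \eqref{eq:kap} with a homogeneous $p$ and apply Proposition \ref{pr:regular}. That Proposition also covers the unital case.

Let $\Gamma$ be singular. By Lemma \ref{le:key} there are dual components $kx,ky$ with $n(x,y)=1$. Put $p=x+y$. By \eqref{eq:split} and Lemma \ref{le:key}(2), each component is killed by $L_x$ or by $L_y$. Hence $L_p$ permutes the components, and so does $R_p$. Thus $\Gamma$ is a grading of the algebra \eqref{eq:kap}, and we take $f=R_p$, $g=L_p$.

The unity of $(A,\circ)$ is $e_1+e_2$, where $e_1=px$ and $e_2=py$ span dual components. They have norm $0$ and trace $1$, so they are idempotents. By Lemma \ref{le:key}(2) for $(A,\circ)$, the kernel $ke_1+U$ of the left multiplication by $e_2$ is a sum of components. Those other than $ke_1$ are orthogonal to $e_2$, so $U$ is a sum of components. The same holds for $V$, and the decompositions of $U$ and $V$ are dual to each other. A homogeneous basis of $U$ now exhibits $\Gamma$ as $\Pi_1$, $\Pi_2$ or $\Pi_3$.

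It follows that $A$ satisfies (P2). Suppose $A$ is unital, and write $1=\sum_X1_X$ with $1_X\in X$. For homogeneous $b\ne0$, the nonzero terms in $b=\sum 1_Xb$ lie in different components, so one of them is $b$ and the rest vanish. The operators $L_{1_X}$ are thus projections whose ranks add up to $8$. Each rank is $0$ or $4$, so $1=x+y$ with $x,y$ homogeneous and isotropic. In particular $x$ and $y$ are idempotents. Let $X$ be the component of $x$, and let $b\in X$. Since $yb$ is $0$ or $b$, and $0\neq XX\subseteq X$, property (P2) gives $yb=0$. So $xb=b$, and similarly $bx=b$. Hence $X=kx$, and in the same way $ky$ is a component. We can therefore take $p=1$.
\end{proof}

Singular gradings in dimension $4$ behave differently, but are easy to describe. Here the norm is isotropic, so by \eqref{eq:kap} we may assume that $A=P\otimes P$, where $P$ is a plane with a symplectic form $[\,,]$, and that $xy=f(x)\circ g(y)$ for isometries $f,g$, with
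\[
(a\otimes b)\circ(c\otimes d)=[b,c]\,a\otimes d,\qquad \overline{a\otimes b}=-b\otimes a.
\]
The isotropic elements are the decomposable tensors.

\begin{proposition}\label{pr:four}
Let $\Gamma$ be a decomposition of $A=P\otimes P$ into totally isotropic subspaces. Let $\mathcal F$ be the set of first factors of the nonzero elements of the spaces $f(X)$, and $\mathcal G$ the set of second factors of those of the spaces $g(X)$, $X\in\Gamma$. Then $\Gamma$ is a grading if and only if $a\otimes d$ is homogeneous for all $a\in\mathcal F$ and $d\in\mathcal G$.

If $f$ and $g$ are both the conjugation, any singular grading is equivalent to $\Pi_0$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a grading, and let $x,y$ be nonzero and homogeneous, with $f(x)=a\otimes b$ and $g(y)=c\otimes d$. Then $xA=a\otimes P$ and $Ay=P\otimes d$ are graded subspaces, and so is their intersection $k(a\otimes d)$. Conversely, assume the condition and write $f(X)=P_1\otimes P_2$, $g(Y)=P_3\otimes P_4$. Then $XY\subseteq P_1\otimes P_4$. All the decomposable tensors in this space are homogeneous, which forces it to lie in one component.

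If $f$ and $g$ are the conjugation, the condition gives $\mathcal F=\mathcal G$, and the nonzero homogeneous elements are the tensors $a\otimes d$ with $a,d\in\mathcal F$. Suppose $\mathcal F$ had three pairwise independent vectors. Then for $a\in\mathcal F$ the three dimensional space $a\otimes P+P\otimes a$ would lie in one totally isotropic component, which is impossible. So the components are the lines $k(a_i\otimes a_j)$ for a basis $a_1,a_2$ of $P$. This is $\Pi_0$.
\end{proof}

In dimension $2$, a singular grading consists of the two isotropic lines. A regular one becomes, through \eqref{eq:kap}, a grading $\{k1,ku\}$ with $t(u)n(u)=0$. So the gradings of all composition algebras have been described. We will not study when two of these isotopes are equivalent, except for symmetric composition algebras.

\section{Symmetric composition algebras}\label{se:sym}

A composition algebra $(S,*,n)$ is \emph{symmetric} if $n(x*y,z)$ is invariant under cyclic permutations of $x,y,z$. Then $(x*y)*x=n(x)y=x*(y*x)$, so isomorphisms are isometries. Put $\kappa(x)=n(x,x*x)$.

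If $\tau$ is an automorphism of a Hurwitz algebra $C$ with $\tau^3=1$, the \emph{Petersson algebra} $\bar C_\tau$, with product $x*y=\tau(\bar x)\tau^2(\bar y)$, is symmetric. For $\tau=1$ it is the \emph{para-Hurwitz algebra} $\bar C$. There $e=1$ is a \emph{para-unit}, that is, an idempotent with $e*x=x*e=n(e,x)e-x$. It is the only one if $\dim C\geq4$. The symmetric composition algebras of dimension $1$ or $4$ are para-Hurwitz, and those of dimension $2$ become so over an algebraic closure. Those of dimension $8$ are either para-Hurwitz or \emph{Okubo algebras} (see \cite[\S3]{E09}).

Any nonzero idempotent $e$ presents $S$ as $\bar C_\tau$, where $C=(S,\cdot,n)$ has unity $e$ and
\begin{equation}\label{eq:petersson}
x\cdot y=(e*x)*(y*e),\qquad \tau(x)=e*(e*x)
\end{equation}
\cite[Theorem 2.5]{EP}. If $\dim S=2$ and $x\neq0$ is isotropic, then $\kappa(x)\ne0$, the element $x*x$ spans the other isotropic line, and
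\begin{equation}\label{eq:plane}
x*(x*x)=(x*x)*x=0,\qquad (x*x)*(x*x)=\kappa(x)x.
\end{equation}
The formulas \eqref{eq:plane} hold for an isotropic $x$ in any dimension.

For $\alpha,\beta\in k^\times$, consider in $k[\xi,\eta]/(\xi^3-\alpha,\eta^3-\beta)$ the eight monomials $x_g=\xi^i\eta^j$, where $0\ne g=(i,j)\in\bZ_3^2$ and $i,j\in\{0,\pm1\}$. The Okubo algebra $\calO_{\alpha,\beta}$ is their span, with
\begin{equation}\label{eq:okubo}
x_g*x_h=\begin{cases}x_gx_h&\text{if }g=h,\\ -x_gx_h&\text{if }\det(g,h)=-1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This is \cite[Table 2]{E09} with the signs of the basis vectors changed. The pairs $(x_g,x_{-g})$ are hyperbolic and mutually orthogonal, and $\kappa(x_{i,j})=\alpha^i\beta^j$. Each $x_g$ is a multiple of a product of copies of $x_{1,0}$ and $x_{0,1}$.

\begin{lemma}[{\cite[Theorem 3.12, Corollary 3.17]{E09}, as stated in \cite[\S4]{E22}}]\label{le:xy}
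Let $x,y$ be isotropic elements of an eight dimensional symmetric composition algebra $S$. Assume that $\alpha=\kappa(x)$ and $\beta=\kappa(y)$ are nonzero, and that $\spn{x,x*x}$ is orthogonal to $\spn{y,y*y}$. Then $S$ is an Okubo algebra and exactly one of $x*y$, $y*x$ is zero. If $x*y=0$, there is an isomorphism $S\to\calO_{\alpha,\beta}$ with $x\mapsto x_{1,0}$ and $y\mapsto x_{0,1}$.
\end{lemma}

We now list the gradings, attaching to each an \emph{invariant}. Note that a grading of $C$ whose components are permuted by $\tau$ and by the conjugation is a grading of $\bar C_\tau$.

\medskip\noindent\textbf{(I)} The doubling grading on $\bar C$, for $C=CD(B,\gamma_1,\dots,\gamma_r)$. The nonzero norms of the elements of $C_g$ form a coset $\mu(g)$ of $n(B^\times)$. This defines a homomorphism $\mu\colon\bZ_2^r\to k^\times/n(B^\times)$, and any homomorphism occurs. The invariant is the isomorphism class of $B$ together with $\mu$.

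\medskip\noindent\textbf{(II)} The doubling grading on the Okubo algebra $\bar C_\tau$ obtained as follows. The algebra $C=CD(B,\gamma_1,\dots,\gamma_r)$ has dimension $8$, and $B$ contains a nonscalar $w$ with $w^2+w+1=0$. The automorphism $\tau$ fixes $B,z_1,\dots,z_{r-1}$ pointwise, and $\tau(z_r)=wz_r$. Thus $r=1$, or $r=2$ and the characteristic is not $3$. The invariant is again $(B,\mu)$.

\medskip\noindent\textbf{(III)} The following gradings, which have no parameters:
\begin{itemize}
\item $\Gamma_0,\Pi_0$ on $\overline{Q(k)}$, and $\Gamma_1,\dots,\Gamma_6,\Pi_1,\Pi_2,\Pi_3$ on $\overline{C(k)}$.
\item $\Gamma_2,\Gamma_4,\Pi_2$ on $\overline{C(k)}_{\tau_{nst}}$, and also $\Gamma_1,\Pi_1$ if the characteristic is $3$. Here $\tau_{nst}\in\SL(U)$ fixes $u_3$ and maps $u_1\mapsto u_2\mapsto-u_1-u_2$.
\item $\Gamma_3,\Gamma_5,\Gamma_6,\Pi_3$ on $\overline{C(k)}_{\tau_\omega}$, if $k$ contains a primitive cube root of unity $\omega$. Here $\tau_\omega\in\SL(U)$ maps $u_i\mapsto\omega^iu_i$. The choice of $\omega$ does not matter, as the automorphism $u_1\mapsto u_2\mapsto -u_1$, $u_3\mapsto u_3$ shows.
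\end{itemize}
The last two algebras are isomorphic to $\calO_{1,1}$ \cite[\S3]{E09}.

\medskip\noindent\textbf{(IV)} The $\bZ_3$-grading $\{kx,k(x*x)\}$ on the two dimensional algebra $S_\alpha$ given by \eqref{eq:plane} with $\kappa(x)=\alpha$. The invariant is $\alpha k^{\times3}$.

\medskip\noindent\textbf{(V)} Four gradings on $\calO_{\alpha,\beta}$. Put $E_g=\spn{x_g,x_{-g}}$ and $\calO_\pm=\spn{x_{i,\pm1}:i\in\bZ_3}$, and let
\[
\begin{aligned}
\Lambda_1&=\{kx_g:g\ne0\},&\Lambda_2&=\{E_{1,0}\}\cup\{kx_{i,j}:j\ne0\},\\
\Lambda_3&=\{E_{1,0},\calO_+,\calO_-\},\quad&\Lambda_4&=\{kx_{1,0},kx_{-1,0},\calO_+,\calO_-\}.
\end{aligned}
\]
These are gradings, since \eqref{eq:okubo} gives
\begin{equation}\label{eq:pm}
x_{\pm1,0}*\calO_\pm=0=\calO_\mp*x_{\pm1,0},\qquad \calO_\pm*\calO_\mp=kx_{\pm1,0}.
\end{equation}
For $\Lambda_1$ and $\Lambda_2$ the invariant is the homomorphism $\nu\colon\bZ_3^2\to k^\times/k^{\times3}$ given by $(i,j)\mapsto\alpha^i\beta^j$. For $\Lambda_3$ and $\Lambda_4$ it is $(\alpha k^{\times3},\beta N_\alpha)$, where $N_\alpha$ is the group of nonzero norms from the algebra $k[\xi]/(\xi^3-\alpha)$.

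\medskip\noindent\textbf{(VI)} The grading $\Lambda_5$ by four planes. If $\det(g,h)=-1$, then $E_g*E_h=E_{g+h}$, so the four subalgebras $E_g$ grade $\calO_{\alpha,\beta}$. This grading has twisted forms. Let $K$ be a separable quadratic field extension with conjugation $\iota$, let $K^1$ be its group of elements of norm $1$, and let $\alpha,\beta\in K^1$. Then $\xi\mapsto\xi^{-1}$, $\eta\mapsto\eta^{-1}$ extends $\iota$ to a semilinear automorphism $x_g\mapsto x_{-g}$ of the $K$-algebra $\calO_{\alpha,\beta}$. The fixed points form an Okubo algebra $\calO^K_{\alpha,\beta}$ over $k$, graded by the four planes $E_g^\iota$. For $K=k\times k$ we agree that $K^1=k^\times$ and $\calO^K_{\alpha,\beta}=\calO_{\alpha,\beta}$. Fix one $K$ in each isomorphism class. The invariant is $K$ together with $\nu\colon\bZ_3^2\to K^1/(K^1)^3$, defined as in (V).

\medskip\noindent\textbf{(VII)} In characteristic $\ne2$, let $\bH=CD(k,-1,-1)$, with basis $1,\mathbf i,\mathbf j,\mathbf{ij}$, and let $\tau$ be the automorphism $\mathbf i\mapsto\mathbf j\mapsto\mathbf{ij}\mapsto\mathbf i$. Extend $\tau$ to $C_\gamma=CD(\bH,\gamma)$ by fixing the new generator $z$. The doubling gradings by $\bZ_2^2$ and $\bZ_2^3$ give a grading $\Theta_4$ of the para-quaternion algebra $\bar\bH_\tau$ by four lines, and a grading $\Theta_8$ of $(\bar C_\gamma)_\tau$ by eight lines. The latter algebra has the orthogonal subalgebras $\spn{1,z}$ and $\spn{\mathbf i,\mathbf iz}$, so it is an Okubo algebra by Lemma \ref{le:xy} over an algebraic closure. The invariant of $\Theta_8$ is $\gamma k^{\times2}$.

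\medskip

In this notation, the classification of the group gradings reads as follows.

\begin{theorem}[{\cite[Theorem 4.5]{E09}}]\label{th:group}
A nontrivial group grading of a symmetric composition algebra is equivalent to a grading in \textup{(I)}, \textup{(II)} or \textup{(IV)}, to a grading $\Gamma_i$ in \textup{(III)}, or to $\Lambda_1$ or $\Lambda_3$.
\end{theorem}

\section{Set gradings on symmetric composition algebras}\label{se:class}

Let $\Gamma$ be a nontrivial grading of a symmetric composition algebra $S$. In both the regular and the singular case, the starting point is that a permutation $\pi$ with $\pi^3=1$ of a set of $2^m$ elements has a fixed point.

\begin{lemma}\label{le:theta}
Let $\dim S\ge4$ and let $\Gamma$ be regular. Then some component $E$ is a composition subalgebra. Suppose that $E$ has a para-unit $e$, and define $C$ and $\tau$ by \eqref{eq:petersson}. Then $\Gamma$ is a group grading of $C$, and $\tau$ fixes $E$ pointwise and permutes the components. The automorphism $\theta$ induced on the universal group of this grading of $C$ satisfies $\theta^3=1$ and
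\begin{equation}\label{eq:theta}
S_g*S_h\subseteq S_{\theta(g)+\theta^2(h)}.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{th:structure}, property (P1) holds and there are $2^m$ self-dual components for some $m$. If $X,Y$ are self-dual, then $X*Y$ contains nonisotropic elements, so it lies in a self-dual component $Z$. This is the only component with $n(X*Y,Z)\ne0$. The set of these $4^m$ triples $(X,Y,Z)$ is invariant under cyclic permutation, so it contains a triple $(E,E,E)$.

The multiplications by $e$ permute the components. Hence $\Gamma$ is a regular grading of $C$ whose components are permuted by $\tau$, and Proposition \ref{pr:regular} applies. The conjugation preserves each component of a group grading, so \eqref{eq:theta} follows.
\end{proof}

\begin{proposition}\label{pr:symregular}
A regular grading $\Gamma$ of $S$ is a group grading or is equivalent to one of $\Theta_4$, $\Theta_8$, $\Lambda_2$, $\Lambda_5$.
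\end{proposition}

\begin{proof}
Let $\dim S=2$. The square of an isotropic line is the other isotropic line, so both components are nonisotropic. Their multiplication table is then a Latin square of order $2$, and $\Gamma$ is a $\bZ_2$-grading.

Let $\dim S\ge4$. Over an algebraic closure, the proper subalgebra $E$ of Lemma \ref{le:theta} has a para-unit. If $\theta=1$, then $\Gamma$ is a group grading. Assume $\theta\ne1$. The groups $\bZ_2$, $\bZ_3$, $\bZ_4$, $\bZ$ and $\bZ\times\bZ_2$ have no automorphisms of order $3$, so Theorem \ref{th:hurwitz} leaves three cases.

\smallskip\noindent\textbf{1.} \emph{The components are nonisotropic lines and the group is $\bZ_2^r$, $r=2,3$.}

Here the characteristic is not $2$, and $e$, $C$, $\tau$ are defined over $k$. We have $\bZ_2^r=G_1\oplus G_0$, where $\theta$ fixes $G_0$ pointwise and permutes cyclically the three nonzero elements of $G_1$. Take $x\neq0$ of nonzero degree in $G_1$. Then $x\cdot\tau(x)=\lambda\tau^2(x)$ with $\lambda\in k^\times$, and replacing $x$ by $\lambda^{-1}x$ we get $\lambda=1$. Taking norms gives $n(x)=1$. So $\mathbf i=x$ and $\mathbf j=\tau(x)$ generate a copy of $\bH$ on which $\tau$ acts as in (VII). If $r=3$, an element $z$ of nonzero degree in $G_0$ satisfies $\tau(z)=\pm z$, hence $\tau(z)=z$. Thus $\Gamma$ is $\Theta_4$ or $\Theta_8$.

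\smallskip\noindent\textbf{2.} \emph{The group is $\bZ^2$.}

The components are $E$ and six isotropic lines. Over the closure, $\Gamma$ is the grading $\Gamma_3$ of $C$ and $\tau$ fixes $e_1,e_2$. As $\theta\ne1$, it permutes cyclically both the lines $ku_i$ and the lines $kv_i$. So if $y$ spans one of the six lines, then $\kappa(y)=n(y,\tau(y)\cdot\tau^2(y))\ne0$, and $y*y$ spans the dual line.

Take such a $y$ over $k$. By Theorems \ref{th:structure} and \ref{th:hurwitz}, $E$ contains an isotropic $x\ne0$ over $k$. Lemma \ref{le:xy} applies to $x,y$. If $y*x=0$, then $(x*x)*y=-(y*x)*x=0$, and we replace $x$ by $x*x$. So we may assume $x*y=0$. Then $S=\calO_{\alpha,\beta}$, with $E=E_{1,0}$ and every $x_g$ homogeneous. Hence $\Gamma=\Lambda_2$.

\smallskip\noindent\textbf{3.} \emph{The components are four planes and the group is $\bZ_2^2$.}

Since $\theta+\theta^2=1$, the components are mutually orthogonal composition subalgebras. If $F\ne E$ is one of them, \eqref{eq:theta} shows that the other two are $E*F$ and $F*E$. It also shows that the multiplication by a suitable nonisotropic homogeneous element maps $E$ onto $F$. So the norms of $E$ and $F$ are similar. As both represent $1$, they are isometric to the norm of one quadratic \'etale algebra $K$.

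If $K=k\times k$, take nonzero isotropic $x\in E$ and $y\in F$. Interchanging $E$ and $F$ if needed, $x*y=0$, and Lemma \ref{le:xy} identifies $\Gamma$ with $\Lambda_5$.

If $K$ is a field, there are isotropic elements $x\in E\otimes K$ and $y\in F\otimes K$ with
\begin{equation}\label{eq:normalized}
n(x,\iota(x))=1=n(y,\iota(y)).
\end{equation}
They correspond to a primitive idempotent of $K\otimes K$. We may again assume $x*y=0$. With $\alpha=\kappa(x)$ we have $x*x=\alpha\,\iota(x)$, so \eqref{eq:plane} gives $\alpha^2\iota(\alpha)=\alpha$. Thus $\alpha\in K^1$, and likewise $\beta=\kappa(y)\in K^1$. The isomorphism over $K$ of Lemma \ref{le:xy} takes $\iota(x)=\alpha^{-1}x*x$ to $x_{-1,0}$, and $\iota(y)$ to $x_{0,-1}$. Hence it commutes with $\iota$, and restricts to an equivalence between $\Gamma$ and the grading $\Lambda_5$ of $\calO^K_{\alpha,\beta}$.
\end{proof}

\begin{proposition}\label{pr:symsingular}
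A singular grading $\Gamma$ of $S$ is equivalent to a grading in \textup{(IV)}, to a grading $\Pi_i$ in \textup{(III)}, or to $\Lambda_1$ or $\Lambda_4$.
\end{proposition}

\begin{proof}
In dimension $2$ we get (IV), and in dimension $4$ Proposition \ref{pr:four} applies. Let $\dim S=8$. In the gradings $\Pi_1,\Pi_2,\Pi_3$ of $C(k)$, a nonzero product of two one dimensional components is a one dimensional component. The number of ordered pairs of such components with nonzero product is $2$, $8$ and $32$, respectively. By Theorem \ref{th:structure}, one of these is the number of triples $(X,Y,Z)$ of one dimensional components of $\Gamma$ with $n(X*Y,Z)\ne0$. Cyclic permutation fixes one of the triples, so there is a component $kx$ with $\kappa(x)\ne0$.

Its dual is $k(x*x)$, and $E=\spn{x,x*x}$ is a subalgebra by \eqref{eq:plane}. By \eqref{eq:split} and Lemma \ref{le:key}(2), every component is killed by $L_x$ or $L_{x*x}$, and by $R_x$ or $R_{x*x}$. Therefore, replacing the two lines with $E$ gives a regular grading whose only self-dual component is the plane $E$. By Theorem \ref{th:group} and Proposition \ref{pr:symregular}, it is one of the gradings $\Gamma_1,\Gamma_2,\Gamma_3$ in (III), or $\Lambda_2$, or $\Lambda_3$. We recover $\Gamma$ by splitting $E$ into its two isotropic lines. This gives $\Pi_1,\Pi_2,\Pi_3,\Lambda_1,\Lambda_4$, respectively.
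\end{proof}

We can now state the classification. A \emph{family} consists of the gradings of one of the above kinds, as the parameters vary. In (I) and (II) we fix $r$ and $\dim B$, and each grading in (III) is a family by itself. The components of all the members of a family are indexed by one set.

The table below assigns to each family a group $W$, which acts on this set and on the invariants. An element $\sigma$ of $\GL_r(2)$ or $\SL_2(3)$ acts naturally on the degrees, and by $\mu\mapsto\mu\sigma^{-1}$ or $\nu\mapsto\nu\sigma^{-1}$. In the rows with $W=\{\pm1\}$, the element $-1$ takes each component to its dual and inverts the invariants. We put $D^+=\{(\sigma,\delta)\in D:\delta=1\Leftrightarrow\sigma\text{ is even}\}$, and $\Stab$ is the stabilizer of the grading. The group $A_4$ fixes $\gamma$ and permutes the four lines in $\bH$. It acts on the other four lines of $\Theta_8$ through the bijection $X\mapsto X*X$ onto the former.

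\begin{theorem}\label{th:main}
Let $k$ be any field.
\begin{enumerate}
\item Every nontrivial grading of a symmetric composition algebra over $k$ is equivalent to a member of exactly one of the following families.
\end{enumerate}
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
&Algebra&Grading&Invariant&$W$\\ \hline
\textup{(I)}&para-Hurwitz&doubling&$(B,\mu)$&$\GL_r(2)$\\
\textup{(II)}&Okubo&doubling&$(B,\mu)$&$\GL_r(2)$\\
\textup{(III)}&$\overline{Q(k)}$&$\Gamma_0,\Pi_0$&none&$\{\pm1\}$\\
&$\overline{C(k)}$&$\Gamma_1,\dots,\Gamma_6,\Pi_1,\Pi_2,\Pi_3$&none&$\Stab_D$\\
&$\overline{C(k)}_{\tau_{nst}}$&$\Gamma_2,\Gamma_4,\Pi_2$&none&$\Stab_{D^+}$\\
&$\overline{C(k)}_{\tau_{nst}}$, $\operatorname{char}k=3$&$\Gamma_1,\Pi_1$&none&$\Stab_{D^+}$\\
&$\overline{C(k)}_{\tau_\omega}$, $\omega\in k$&$\Gamma_3,\Gamma_5,\Gamma_6,\Pi_3$&none&$\Stab_{D^+}$\\
\textup{(IV)}&$S_\alpha$&isotropic lines&$\alpha k^{\times3}$&$\{\pm1\}$\\
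\textup{(V)}&$\calO_{\alpha,\beta}$&$\Lambda_1$&$\nu$&$\SL_2(3)$\\
&$\calO_{\alpha,\beta}$&$\Lambda_2$&$\nu$&$\Stab_{\SL_2(3)}$\\
&$\calO_{\alpha,\beta}$&$\Lambda_3,\Lambda_4$&$(\alpha k^{\times3},\beta N_\alpha)$&$\{\pm1\}$\\
\textup{(VI)}&$\calO^K_{\alpha,\beta}$&$\Lambda_5$&$(K,\nu)$&$\SL_2(3)$\\
\textup{(VII)}&$\bar\bH_\tau$, $\operatorname{char}k\ne2$&$\Theta_4$&none&$A_4$\\
&$(\bar C_\gamma)_\tau$, $\operatorname{char}k\ne2$&$\Theta_8$&$\gamma k^{\times2}$&$A_4$
\end{tabular}
\end{center}
\begin{enumerate}\setcounter{enumi}{1}
\item Given two members of a family, a permutation of the index set is induced by an equivalence from the first to the second if and only if it is induced by an element of $W$ that takes the first invariant to the second. In particular, the equivalence classes in a family correspond to the $W$-orbits of invariants.
\item The gradings $\Pi_i$, $\Lambda_2$, $\Lambda_4$, $\Lambda_5$, $\Theta_4$, $\Theta_8$ are not semigroup gradings. All the others are group gradings.
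\end{enumerate}
\end{theorem}

\begin{proof}
(1) The list is complete by Theorem \ref{th:group} and Propositions \ref{pr:symregular} and \ref{pr:symsingular}. To separate the families, consider the dimensions of the components, the number of self-dual ones, and whether $S$ is an Okubo algebra. Only two kinds of coincidence remain.

First, on Okubo algebras, $\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_4$ share these data with $\Pi_3,\Gamma_3,\Gamma_1,\Pi_1$, respectively. In the latter gradings $\kappa(y)=n(y,\tau(y)\tau^2(y))$ vanishes on each component contained in $U$, since there $y,\tau(y),\tau^2(y)$ are linearly dependent. (In characteristic $3$ we have $(\tau_{nst}-1)^2=0$.) In the former, $\kappa$ vanishes on no component. Second, $\Lambda_5$ and $\Theta_4$ share these data with doubling gradings. But they have four components that are subalgebras, while a doubling grading has one.

\smallskip
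(2) We go through the families. The case (IV) is clear from \eqref{eq:plane}.

\smallskip\noindent\emph{Families \textup{(I)} and \textup{(II)}.} An equivalence induces an automorphism of $\bZ_2^r$. Being an isometry, it preserves $B$ and transports $\mu$. Conversely, relabel a member by any element of $\GL_r(2)$. We must show that the resulting $\bZ_2^r$-graded algebra is determined by its invariant.

In (I) this holds because the homogeneous generators $z_i$ can be chosen with any prescribed norms in the cosets $\mu(\deg z_i)$; compare \cite{EK18}. In (II), the components whose degree has last coordinate $0$ add up to a para-quaternion algebra. Its para-unit $e$ has degree $0$ \cite[Lemma 4.1]{E09}. Define $C,\tau$ by \eqref{eq:petersson} and choose the $z_i$ in $C$ as before. Then $\tau$ fixes this subalgebra pointwise and preserves each component, so $\tau(z_r)=wz_r$ with $w\in B$, $n(w)=1$ and $w^3=1\ne w$. Hence $w$ is a nonscalar root of $T^2+T+1$. Any two such roots are conjugate under an automorphism of $B$, which extends to $C$ by fixing the $z_i$. So the graded pair $(C,\tau)$ depends only on $(B,\mu)$.

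\smallskip\noindent\emph{Families \textup{(III)}.} In $\Pi_i$, the only one dimensional components with nonzero square are $ke_1$ and $ke_2$. So $\Pi_i$ and $\Gamma_i$ have the same self-equivalences. Since $U*V=ke_1$, it suffices to treat $\Gamma_i$.

A self-equivalence of $\Gamma_i$ induces an automorphism of the universal group that preserves the set of degrees. These automorphisms are the twelve symmetries of a hexagon for $\Gamma_3$, four in number for $\Gamma_5$, and $\pm1$ otherwise. All of them are induced by $D$. This settles the para-Hurwitz cases.

The automorphism
\[
\rho\colon\ e_1\leftrightarrow e_2,\quad u_3\leftrightarrow v_3,\quad u_1\mapsto v_2\mapsto-u_1,\quad v_1\mapsto u_2\mapsto-v_1
\]
of $C(k)$ commutes with $\SL(U')$, hence with $\tau_{nst}$ and $\tau_\omega$. It induces $((12),\epsilon)\in D^+$. This acts as $-1$ on $\Gamma_1$, $\Gamma_2$ and $\Gamma_4$, which settles $\tau_{nst}$. The algebra $\overline{C(k)}_{\tau_\omega}$ also has the automorphism
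\[
e_1\mapsto\omega^2e_1,\quad e_2\mapsto\omega e_2,\quad u_i\mapsto u_{i+1},\quad v_i\mapsto v_{i+1},
\]
so all of $D^+$ is realized. It remains to exclude the permutation $\epsilon$. For $\Gamma_3$ and $\Gamma_5$, note that $u_1*u_2=-\omega\,u_2*u_1\neq0$, whereas $v_1*v_2=-\omega^2\,v_2*v_1$. A self-equivalence of $\Gamma_6$ fixes the para-unit of $\overline{Q(k)}$, so it commutes with $\tau_\omega$. But $\tau_\omega$ acts by different scalars on the other two components.

\smallskip\noindent\emph{Families $\Lambda_1$, $\Lambda_2$, $\Lambda_5$.} For $\Lambda_1$ the argument is that of \cite[\S4]{E22}. An equivalence takes $x_{1,0},x_{0,1}$ to multiples of elements $x'_g,x'_h$ of the second algebra with $x'_g*x'_h=0\ne x'_h*x'_g$. So $\det(g,h)=1$. As $x_{1,0}$ and $x_{0,1}$ are generators, the permutation induced is the element $\sigma\in\SL_2(3)$ with columns $g,h$. The values of $\kappa$ give $\nu=\nu'\sigma$. Conversely, if $\nu=\nu'\sigma$, apply Lemma \ref{le:xy} to multiples $x,y$ of $x'_g,x'_h$ with $\kappa(x)=\alpha$ and $\kappa(y)=\beta$.

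We get $\Lambda_1$ from $\Lambda_2$, or from $\Lambda_5$ with $K=k\times k$, by splitting each plane into its isotropic lines. So these cases follow. In general $K$ is determined by the norm of the planes of $\Lambda_5$. If $K$ is a field, an equivalence extends to an equivalence $x_g\mapsto c_gx'_{\sigma(g)}$ of the gradings $\Lambda_1$ over $K$ that commutes with $\iota$. As $n(x_g,\iota(x_g))=1$, we have $c_g\in K^1$, so $\nu=\nu'\sigma$. Conversely, if $\nu=\nu'\sigma$, the multiples $x,y$ above can be taken with coefficients in $K^1$. They satisfy \eqref{eq:normalized}, so the isomorphism descends to $k$.

\smallskip\noindent\emph{Families $\Lambda_3$, $\Lambda_4$.} The map $x_g\mapsto x_{-g}$ is an equivalence $\calO_{\alpha,\beta}\to\calO_{\alpha^{-1},\beta^{-1}}$ that interchanges $\calO_+$ and $\calO_-$. So it suffices to consider equivalences that preserve them. By \eqref{eq:pm} these preserve $kx_{1,0}$, hence $\alpha k^{\times3}$. For $y=(c_0+c_1\xi+c_2\xi^2)\eta\in\calO_+$, formula \eqref{eq:okubo} gives
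\[
\kappa(y)=\beta\,(c_0^3+\alpha c_1^3+\alpha^2c_2^3-3\alpha c_0c_1c_2).
\]
So $\beta N_\alpha$ is the set of nonzero values of $\kappa$ on $\calO_+$, and it is preserved too. Conversely, let $\alpha'\in\alpha k^{\times3}$ and $\beta'\in\beta N_\alpha$. Choose $x\in kx_{1,0}$ and $y\in\calO_+$ with $\kappa(x)=\alpha'$ and $\kappa(y)=\beta'$. Lemma \ref{le:xy} gives an isomorphism onto $\calO_{\alpha',\beta'}$. It respects the $\bZ_3$-degrees of the generators, so it preserves each component of $\Lambda_3$ and $\Lambda_4$.

\smallskip\noindent\emph{Families \textup{(VII)}.} The components that are subalgebras are the four lines in $\bH$. The nonzero norms on any other component form $-\gamma k^{\times2}$, so equivalences preserve the invariant. Clearly $\gamma$ matters only modulo squares. If $X\ne Y$ are two of the four lines, the other two are $X*Y$ and $Y*X$. Hence self-equivalences induce at most $12$ permutations. Case 1 of Proposition \ref{pr:symregular} can start with any of the four lines as $E$, so the self-equivalences are transitive on them. As $\tau$ induces a $3$-cycle, we get exactly $A_4$.

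\smallskip
(3) In $\Lambda_2$, $\Lambda_5$, $\Theta_4$ and $\Theta_8$ there is a component $E=E*E$ such that $X\mapsto E*X$ is a nontrivial permutation of the components. In a semigroup grading this map would be idempotent.

In $\Pi_i$ and $\Lambda_4$ there are distinct components with
\[
E_1*E_1=E_2,\quad E_2*X=X,\quad E_1*Y=Y,\quad X*Y=E_1,\quad Y*X=E_2.
\]
For $\Pi_i$ take $E_j=ke_j$ and dual components $X\subseteq U$, $Y\subseteq V$. For $\Lambda_4$ take $kx_{1,0}$, $kx_{-1,0}$, $\calO_+$, $\calO_-$. In a semigroup the labels would satisfy $E_1=E_2XY=E_1^3=E_1YX=E_2$, a contradiction. The remaining gradings are group gradings by construction.
\end{proof}

\begin{remark}
Two gradings by a fixed group $G$ are isomorphic exactly when they have the same support and the resulting bijection between their components is induced by an equivalence. So Theorem \ref{th:main}(2) also classifies the $G$-graded symmetric composition algebras up to isomorphism, for every group $G$ and every field.
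\end{remark}

\section{Some consequences}\label{se:cons}

By Theorem \ref{th:main}(3), every semigroup grading of a symmetric composition algebra is a group grading. The operation that governs all the gradings is instead the analogue, for abelian groups, of Petersson's product.

\begin{corollary}
The components of any grading of a symmetric composition algebra can be labelled by distinct elements of an abelian group, endowed with an automorphism $\theta$ with $\theta^3=1$, so that $S_g*S_h\subseteq S_{\theta(g)+\theta^2(h)}$.
\end{corollary}

\begin{proof}
For the group gradings take $\theta=1$. For the other regular ones apply Lemma \ref{le:theta} over an algebraic closure. There remain $\Pi_i$ and $\Lambda_4$.

Let $\zeta$ be a complex primitive cube root of unity, and let $\theta$ be the multiplication by $\zeta$ on $\bZ[\zeta]$. Give $U$, $V$, $ke_1$, $ke_2$ the degrees $1$, $-1$, $\zeta-\zeta^2$, $\zeta^2-\zeta$. The nonzero products are
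\[
ke_1*ke_1=ke_2,\quad ke_2*U=U=U*ke_1,\quad U*U\subseteq V,\quad U*V=ke_1,
\]
and those obtained by interchanging $e_1\leftrightarrow e_2$ and $U\leftrightarrow V$. All of them obey the rule. Combining these degrees with those of the group grading $\Gamma_i$, on whose group $\theta$ acts trivially, gives the labelling of $\Pi_i$. The same four degrees work for $\calO_+$, $\calO_-$, $kx_{1,0}$, $kx_{-1,0}$.
\end{proof}

\begin{corollary}
Over an algebraically closed field, the numbers of nontrivial gradings up to equivalence are as follows. The numbers of those that are not group gradings are in parentheses.
\begin{center}
\begin{tabular}{lccc}
&$\operatorname{char}k\ne2,3$&$\operatorname{char}k=2$&$\operatorname{char}k=3$\\ \hline
para-quaternion&$5\ (2)$&$3\ (1)$&$5\ (2)$\\
para-Cayley&$12\ (3)$&$11\ (3)$&$12\ (3)$\\
Okubo&$15\ (6)$&$14\ (5)$&$12\ (6)$
\end{tabular}
\end{center}
The fine gradings of the Okubo algebra are $\Lambda_1$, $\Theta_8$ if $\operatorname{char}k\ne2$, $\Pi_3$ if $\operatorname{char}k\ne3$, and $\Pi_2$ if $\operatorname{char}k=3$.
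\end{corollary}

\begin{proof}
Each family is now a single equivalence class, which gives the numbers. Gradings by lines are fine, and each $\Lambda_i$ is a coarsening of $\Lambda_1$.

If the characteristic is not $3$, then $\tau_{nst}$ is conjugate to $\tau_\omega$ under $\SL(U')$, and $\Pi_3$ has doubling gradings by $\bZ_2$ and $\bZ_2^2$ among its coarsenings. So the gradings of the Okubo algebra in (II) and (III) are coarsenings of $\Pi_3$. In characteristic $3$ they are coarsenings of $\Pi_2$. A proper refinement of $\Pi_2$ would then have at least seven components, so it would be $\Lambda_1$, $\Lambda_2$ or $\Theta_8$. But none of these has a component of square zero, such as $ku_3$.
\end{proof}

\begin{remark}
Over $\mathbb R$, Theorem \ref{th:main} leaves exactly four nontrivial gradings on Okubo algebras with anisotropic norm, up to equivalence. They are the doubling gradings by $\bZ_2$ and $\bZ_2^2$, the grading $\Lambda_5$ with $K=\mathbb C$, and $\Theta_8$ with $\gamma=-1$. The last two are not group gradings.
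\end{remark}

\end{document}
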